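# A Robust Approximation Scheme for Uniform Machines, and Why Its Migration Must Be Doubly Exponential

Claude

*Autonomous unpublished manuscript*

## Abstract

Jobs arrive online on machines of different speeds. When a job of size $p$ arrives, jobs of total size at most $\beta p$ may be reassigned. We show that the makespan can be kept within a factor $1+\varepsilon$ of optimal, with $\beta$ depending only on $\varepsilon$ and without amortization. This answers a question of Verschae and of Maack. The best previous ratios with constant migration were $4+\varepsilon$, and $8/3+\varepsilon$ with amortization.

Our migration factor is doubly exponential in $1/\varepsilon$, and we prove that this is necessary. The optimal factor is $2^{2^{\tilde\Theta(1/\varepsilon)}}$ on uniform machines, whereas it is $2^{\tilde\Theta(1/\varepsilon)}$ on identical machines.

## 1. Introduction

There are $m$ machines with speeds $s_1\ge\dots\ge s_m>0$. The *load* of a machine is the total size of its jobs. The *makespan* is the largest ratio of load to speed.

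Jobs arrive one at a time. An algorithm has *migration factor* $\beta$ if, on the arrival of a job of size $p$, the earlier jobs that change machine have total size at most $\beta p$. Unused migration cannot be saved for later. The algorithm is *$\alpha$-competitive* if, after every arrival, its makespan is at most $\alpha$ times the optimum. A *robust approximation scheme* is a family of $(1+\varepsilon)$-competitive algorithms whose migration factors depend only on $\varepsilon$.

### Previous results

For identical machines, Sanders, Sivadasan and Skutella [13] gave a robust approximation scheme with migration factor $2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}$. A recent preprint [15] shows that $2^{\Omega(1/\varepsilon)}$ is necessary.

For uniform machines, the following was known.

- Without migration, the best deterministic ratio lies between $e$ and $4.858$ (Chen and Xiao [5]).
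- Maack [12] obtained ratio $4+\varepsilon$ with migration factor $O(1/\varepsilon)$, and ratio $8/3+\varepsilon$ with amortized migration factor $O(1/\varepsilon)$.
- Brinkop, Fischer and Jansen [4] gave a scheme with amortized migration that also allows departures. It has an additive load error $O(\varepsilon p_{\max})$, where the largest job size $p_{\max}$ is known in advance. On a slow machine this error is not bounded by a multiple of the optimal makespan. The error and the amortization disappear if all sizes are at least $\varepsilon p_{\max}$.

Verschae [14] asked whether the results for identical machines extend to uniform machines (see [4]). Maack [12] asked for a ratio below 2, and in particular for an approximation scheme with constant migration. The existence of such a scheme is also stated as open in [4].

### New results

**Theorem 1.** For every $\varepsilon\in(0,1/2]$ there is a deterministic $(1+\varepsilon)$-competitive algorithm for uniform machines with migration factor
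$$2^{2^{O(\varepsilon^{-1}\log^2\varepsilon^{-1})}}.$$
Each update takes time $f(\varepsilon)\cdot\mathrm{poly}(|I|)$, where $|I|$ is the encoding length of the input so far.

If jobs may also depart, the same bounds hold for departures, and the makespan is at most $1+\varepsilon$ times the largest optimum so far.

**Theorem 2.** Let $0<\varepsilon\le 2^{-17}$ and $n=\lfloor 1/(3072\varepsilon)\rfloor$. Every deterministic $(1+\varepsilon)$-competitive algorithm for uniform machines has migration factor at least
$$4^{\lfloor 2^{n-18}/n^3\rfloor}=2^{2^{\Omega(1/\varepsilon)}}.$$
This holds without departures and regardless of running time.

Equivalently, the best competitive ratio achievable with migration factor $\beta$ is $1+\tilde\Theta(1/\log\log\beta)$.

### Ideas and their sources

Our starting point is the fully dynamic bin packing algorithm of Berndt, Jansen and Klein [2]. It cuts a long, size-ordered sequence of bins into queues of bounded length, and spends a little space at the end of each queue so that cascades of moves stop there. Within a queue, an item pushes out only smaller size classes, and the overshoots form a geometric series.

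We apply both principles to the sequence of speed scales.

For large jobs, we cut the configuration integer program into overlapping windows, each with boundedly many scales. Each window is repaired separately by sensitivity analysis, as in [13]. The main new step is to join the window solutions using only the available slack (Section 5). One of our two joining rules blends solutions gradually, in the spirit of the LP improvement step of [2, 9].

For small jobs, we combine the cascade of [2] with Maack's idea [12] of evicting less than is inserted. A new system of weights makes this possible from an arbitrary starting schedule, at a loss of only $1+O(\varepsilon)$ (Section 3).

Classifying jobs relative to each machine goes back to Hochbaum and Shmoys [7]. Charging rounding errors to the fastest machines appears in Jansen [8]. Raising a guess of the optimum in phases is standard [1].

## 2. Reduction to one phase

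Let $\delta$ be the power of two in $(\varepsilon/80,\varepsilon/40]$. Round each speed down to a power of $1+\delta$. Round each job size in $[2^e,2^{e+1})$ up to a multiple of $\delta2^e$. This costs a factor $(1+\delta)^2$ in the ratio and $1+\delta$ in the migration factor.

From now on all data are rounded. There are $1/\delta$ possible sizes in each interval $[2^e,2^{e+1})$. Hence
$$\text{the distinct possible sizes that are at most } q \text{ sum to at most } 3q/\delta. \tag{1}$$

An *event of size $p$* is the arrival or departure of a job of size $p$.

**Proposition 3.** Fix $T>0$ and *capacities* $c_i=Ts_i$. Start from any schedule in which each machine $i$ has load at most $c_i$. There is an online procedure that, for each event of size $p$, does one of the following.

- It *rejects*: it changes nothing and stops. This happens only if the new job set has optimum greater than $T$.
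- It schedules the new job set with loads at most $(1+9\delta)c_i$, moving total size at most $\beta p$, where $\beta=2^{2^{O(\delta^{-1}\log^2\delta^{-1})}}$.

Each event takes time $f(\delta)\cdot\mathrm{poly}(|I|)$.

*Proof of Theorem 1.* Let $T$ be the optimum for the first job, and start the procedure from the empty schedule. On a rejection, multiply $T$ by $1+9\delta$. The current schedule respects the new capacities, so we restart the procedure from it and present the event again.

At all times $T$ is at most $1+9\delta$ times the largest optimum so far. The ratio is therefore at most
$$(1+\delta)^2(1+9\delta)^2\le e^{20\delta}\le1+\varepsilon.$$
Restarts move no jobs, and there are $O(|I|/\delta)$ of them. ∎

Sections 3–6 prove Proposition 3, with the following notation.

Put $\Lambda=\delta^{-5}$. The *level* of a size or capacity $v$ is $\lfloor\log_\Lambda v\rfloor$. Jobs and machines have the level of their size and capacity. Each level contains at most $r=\Theta(\delta^{-1}\log\delta^{-1})$ distinct sizes and at most $r$ distinct capacities. Every size of level at least $k$ is a multiple of $u_k=\delta\Lambda^k$.

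Let $W_k$ be the total capacity of the machines of level at least $k$. It is fixed during the phase and nonincreasing in $k$. Let $P_k$ be the total size of the current jobs of level at least $k$. If the optimum is at most $T$, then
$$P_k\le W_k\quad\text{for all }k. \tag{2}$$

For a machine of level $k$, jobs of levels $k$ and $k-1$ are *large*, and jobs of lower levels are *small*. Jobs of higher levels exceed its capacity.

A *packing* assigns some of the jobs to machines for which they are large, without exceeding any capacity. These jobs are *packed*, and all others are *loose*. The packing is *balanced* if, for every $k$,
$$\begin{aligned}&(\text{size packed on machines of level}\ge k+2)\\&\qquad+(\text{size of loose jobs of level}\ge k)\;\le\;(1+3\delta)W_{k+2}.\end{aligned}\tag{3}$$

We will maintain a balanced packing, and place each loose job on a machine for which it is small.

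## 3. Placing the loose jobs

Let $w_i=c_1+\dots+c_i$. If machine $i$ has level at least $k+2$, then $w_i\le W_{k+2}$, and we put
$$\theta_{ik}=1+\delta\Big(1-\frac{w_i}{W_{k+2}}\Big)\in[1,1+\delta].$$
A loose job of level $k$ on machine $i$ has *weight* $\theta_{ik}$ times its size. The weight of a packed job is its size. We maintain the following invariant.

> **(I)** Every assigned loose job is small for its machine, and each machine $i$ carries weight at most $(1+9\delta)c_i$.

**Lemma 4.** Suppose the packing is balanced, (I) holds, and the unassigned loose jobs have total size $U$. Then all loose jobs can be assigned so that (I) holds, without changing the packing. The jobs assigned or reassigned have total size at most $16\delta^{-4}U$.

*Proof.* We proceed in rounds.

**One round.** Let $q$ be the largest size of an unassigned job, let $k$ be its level, and put $W=W_{k+2}$. By (3), $W>0$. Let $k'\le k$ be the smallest level of a current job for which $W_{k'+2}\le(1+\delta)W$. Call a job *firm* if it is packed or has level at least $k'$.

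Call machine $i$ a *candidate* if it has level at least $k+2$ and $w_i>\delta W$. The candidates have total capacity at least $(1-\delta)W$. By (3) for $k'$, the firm jobs on them have total size at most
$$(1+3\delta)(1+\delta)W\le(1+6\delta)(1-\delta)W.$$
So some candidate $i$ carries firm jobs of total size at most $(1+6\delta)c_i$.

Add to $i$ as many unassigned jobs of size $q$ as possible, subject to their total size $v$ being at most $\delta c_i$. At least one job is added, because $q<\delta^5c_i$. The firm jobs on $i$ now have weight at most
$$(1+\delta)(1+7\delta)c_i\le(1+9\delta)c_i.$$
We can therefore evict non-firm jobs from $i$, one at a time, until (I) holds again.

**The evicted size.** An evicted job has a level $l<k$ with $W_{l+2}>(1+\delta)W$. Thus
$$\theta_{il}-\theta_{ik}=\delta w_i\Big(\frac1W-\frac1{W_{l+2}}\Big)\ge\frac{\delta^3}{1+\delta},
\qquad\text{so}\qquad\frac{\theta_{ik}}{\theta_{il}}\le1-\frac{\delta^3}{2}.$$
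The invariant held before the round, so the evicted jobs other than the last have total weight at most $\theta_{ik}v$. The evicted size is therefore at most $(1-\delta^3/2)v+q$.

If unassigned jobs of size $q$ remain after the round, then $v\ge\delta c_i/2$. In that case $q\le2\delta^4v\le\delta^3v/4$, and the evicted size is at most $(1-\delta^3/4)v$.

**Summing up.** A round evicts only jobs smaller than $q$. Hence sizes are processed in decreasing order, each job is assigned at most once, and the process ends.

Let $Y$ be the total size assigned. It equals $U$ plus the total size evicted. The additive term $q$ is needed only in the last round for each size $q$, and every such $q$ is at most $U$. By (1),
$$Y\le U+(1-\delta^3/4)Y+3U/\delta.$$
This gives $Y\le16\delta^{-4}U$. ∎

## 4. Plans for the packed jobs

A *configuration* $C$ of level $k$ consists of a machine capacity $c(C)$ of level $k$ and a nonempty multiset of sizes of levels $k-1$ and $k$, with sum at most $c(C)$. The members of the multiset are its *slots*. A configuration has fewer than $\Lambda^2$ slots, so each level has at most $N=r\Lambda^{4r}$ configurations.

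A *plan* is a nonnegative integer vector $x$, indexed by configurations, that satisfies the *machine constraints*: for each capacity $c$, the sum $\sum_{C:c(C)=c}x_C$ is at most the number of machines of capacity $c$. We write $x_k$ for the part of $x$ at level $k$. For any real vector indexed by configurations, put
$$\|x\|=\sum_C c(C)\,|x_C|.$$

We use three further quantities.

- $n_q$ is the current number of jobs of size $q$.
- $S_q(x)$ is the number of slots of size $q$ in $x$.
- $G_k(x)$ is the total size of the slots of level at least $k$ in $x_k$ and $x_{k+1}$.

Call $k$ *flat* if $W_k\le(1+\delta)W_{k+2}$. For flat $k$, put $d_k=0$. Otherwise put
$$d_k=\big(\text{total size of jobs whose level } l \text{ satisfies } l\ge k \text{ and } W_l>\delta W_{k+2}\big)-W_{k+2}.$$

*Link $k$* is the system of inequalities
$$S_q(x)\le n_q\ \text{ for all sizes } q \text{ of level } k,\qquad G_k(x)\ge d_k.$$
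It involves only $x_k$ and $x_{k+1}$. If these two levels contain no machine, it holds trivially. Its *violation* is
$$V_k(x)=\sum_{q\text{ of level }k}q\,(S_q(x)-n_q)^++(d_k-G_k(x))^+ .$$
The slots of $C$ sum to at most $c(C)$. So, for all real vectors $x$ and $x'$,
$$|V_k(x)-V_k(x')|\le2\|x_k-x'_k\|+2\|x_{k+1}-x'_{k+1}\|. \tag{4}$$

A plan is *good* if $V_k(x)\le\delta W_{k+2}$ for all $k$.

To *realize* a plan, give its configurations to distinct machines of the right capacities. Then, for each size $q$, fill $\min(S_q(x),n_q)$ slots with jobs of that size. The result is a packing.

**Lemma 5.**

(a) In a schedule that respects the capacities, the jobs that are large for their machines define a plan satisfying every link.

(b) If (2) holds, then every realization of a good plan is balanced.

(c) An event changes the right-hand sides of only $O(r)$ links.

*Proof.* (a) A job of level at least $k$ either lies on a machine of level at least $k+2$ or is counted in $G_k$. Hence $G_k\ge\max(0,P_k-W_{k+2})\ge d_k$.

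(b) We first show that
$$P_k-d_k\le(1+\delta)W_{k+2}.$$
For flat $k$ this follows from (2). Otherwise, consider the jobs of level at least $k$ that are omitted from $d_k$. If there are any, let $l$ be their lowest level. Their total size is at most $P_l\le W_l\le\delta W_{k+2}$, which proves the inequality.

The slots counted in $G_k$ have level $k$ or $k+1$. The empty slots of a level have total size equal to the first term of that level's violation. So the filled slots counted in $G_k$ have total size at least
$$d_k-V_k-V_{k+1}\ge d_k-2\delta W_{k+2}.$$
The left side of (3) equals $P_k$ minus the size of these filled slots. It is therefore at most $(1+3\delta)W_{k+2}$.

(c) Let the job have level $l$. Apart from links $l-1$ and $l$, it affects only non-flat links $k\le l-2$ with $W_l\le W_{k+2}<W_l/\delta$. If $k$ and $k'\le k-2$ are two such links, then
$$W_{k'+2}\ge W_k>(1+\delta)W_{k+2}.$$
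So there are $O(\log_{1+\delta}\delta^{-1})=O(r)$ of them. ∎

### Sensitivity

Write the last inequality of link $k$ as $G_k(x)/u_k\ge\lceil d_k/u_k\rceil$. All constraints then have integer data, with coefficients of absolute value at most $\Delta=\Lambda^2/\delta$. An event of size $p$ changes no coefficient. It changes each right-hand side of link $k$ by at most $p/u_k$.

We use the following theorem of Cook, Gerards, Schrijver and Tardos [6], in the case of a zero objective.

> Let $M$ be an integer matrix with $\nu$ columns and all subdeterminants at most $\Theta$ in absolute value. Let $x$ be an integer solution of $Mx\le b$. If $Mx\le b'$ has an integer solution, then it has one, $x'$, with $\|x'-x\|_\infty\le\nu\Theta(\|b'-b\|_\infty+2)$.

Consider a system with at most $gN$ variables, integer coefficients bounded by $\Delta$, and at most $3gr$ rows besides bounds on single variables. Its subdeterminants are at most $(3gr\Delta)^{3gr}$. For integer $b$ and $b'$ we can therefore achieve
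$$\|x'-x\|_\infty\le\Gamma_g\|b'-b\|_\infty,\qquad\text{where }\Gamma_g=3gN(3gr\Delta)^{3gr}. \tag{5}$$
If $b'=b$, we take $x'=x$.

## 5. Maintaining a good plan

The number of levels is unbounded, so applying (5) to all links at once gives no useful bound. The next lemma overcomes this.

**Lemma 6.** Start from a plan $x^0$ satisfying all links. There is a procedure that maintains a good plan $z$, initially $x^0$. For an event of size $p$, it either correctly reports that no plan satisfies all links, or replaces $z$ by a good plan $z'$ with
$$\|z'-z\|\le\beta_0p,\qquad\beta_0=2^{2^{O(\delta^{-1}\log^2\delta^{-1})}}.$$

*Proof.* Define the integers
$$A=2N\Gamma_2\Delta/\delta,\qquad D=8A/\delta+2.$$
Both are $2^{O(\delta^{-1}\log^2\delta^{-1})}$.

**Zones and windows.** Let $K$ be the level of the fastest machine, and put $b_a=K+1-aD$ for $a\ge0$. *Zone $a$* consists of the levels $b_{a+1},\dots,b_a$, and it owns the links $k$ with $b_{a+1}\le k<b_a$. Every nontrivial link is owned by exactly one zone.

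*Window $a$* is the union of zones $a$ and $a+1$. Its system consists of their links, together with the nonnegativity and machine constraints of their $2D+1$ levels.

Each window keeps its own integer solution, initially the restriction of $x^0$. If an event makes some window infeasible, we report that no plan satisfies all links. Otherwise we update every window solution according to (5), with $g=2D+1$.

On zone 0, let $z$ be the solution of window 0.

Now fix a zone $a\ge1$, with levels $b,\dots,b+D$. Let $x$ be the solution of window $a$, and let $y$ be the solution of window $a-1$. Both satisfy all links of this zone. We will define $z$ on the zone so that
$$z_b=x_b,\qquad z_{b+D}=y_{b+D}.$$
Then adjacent zones agree on their common level.

There are two cases. The case depends only on the capacities, so it does not change during the phase.

**Case 1: $W_k<AW_{k+1}$ for all $b+2\le k\le b+D-1$.**

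We interpolate. Put $\lambda_b=0$ and $\lambda_{b+D}=1$. For $b<l<b+D$, put $\lambda_l=(l-b-1)/(D-2)$. Define
$$z_l=\big\lfloor(1-\lambda_l)x_l+\lambda_ly_l\big\rfloor,$$
rounding each coordinate down. The machine constraints hold.

Consider a link $k$ of the zone. The vector $(1-\lambda_k)x+\lambda_ky$ satisfies it. We obtain $(z_k,z_{k+1})$ from this vector in two steps, and bound the effect of each by (4).

First, replace $\lambda_k$ by $\lambda_{k+1}$ at level $k+1$. This changes something only if $b+1\le k\le b+D-2$, and then $W_{k+1}<AW_{k+2}$. Since $\|y_{k+1}-x_{k+1}\|\le2W_{k+1}$, the violation becomes at most
$$\frac{4W_{k+1}}{D-2}\le\frac\delta2W_{k+2}.$$

Second, round down. This adds at most $4N\Lambda^{k+2}$ to the violation. Since $a\ge1$, we have $k+2\le K-(D-2)$, and so $W_{k+2}\ge\Lambda^K$. Hence
$$4N\Lambda^{k+2}\le\frac{4NW_{k+2}}{\Lambda^{D-2}}\le\frac{4NW_{k+2}}{D-2}\le\frac\delta2W_{k+2}.$$

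Thus $V_k(z)\le\delta W_{k+2}$.

**Case 2: $W_k\ge AW_{k+1}$ for some $b+2\le k\le b+D-1$.**

Fix one such $k$ for the whole phase. Put $z_l=x_l$ for $l\le k-2$, and $z_l=y_l$ for $l\ge k+1$. Let $\mu$ be the number of machines of level $k+1$.

The pair $(z_{k-1},z_k)$ will be a nonnegative integer solution of the *connector system*, which consists of:

1. the machine constraints of levels $k-1$ and $k$;
2. links $k-1$ and $k$, with level $k+1$ fixed to $y_{k+1}$;
3. the bounds $\|z_l-x_l\|_\infty\le\Gamma_2\Delta\mu$ for $l\in\{k-1,k\}$.

This system is always feasible. Indeed, $(y_{k-1},y_k)$ satisfies items 1 and 2. The pair $(x_{k-1},x_k)$ satisfies them with $x_{k+1}$ in place of $y_{k+1}$. That substitution changes each right-hand side by at most $\Delta\mu$. So (5) gives a solution of items 1 and 2 that also satisfies item 3.

Initially we use the solution $(x^0_{k-1},x^0_k)$. The connector system depends on the jobs and on $x,y$ only through its right-hand side. After each event we update its solution according to (5), with $g=2$.

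All links of the zone hold exactly, except possibly link $k-2$. For that link, (4) and the inequality $\mu\Lambda^k\le W_{k+1}$ give
$$V_{k-2}(z)\le2N\Lambda^k\,\Gamma_2\Delta\mu\le\delta AW_{k+1}\le\delta W_k.$$

In both cases $z$ is good, and initially $z=x^0$.

**The change caused by one event.** By Lemma 5(c), only $O(r)$ windows change. So $z$ changes in only $O(r)$ zones.

Consider such a zone, with lowest level $b$. All links of the windows containing it have index at least $b-D$. Hence every right-hand side of these windows, and every coordinate of their solutions, changes by at most
$$E=\Gamma_{2D+1}\,p/u_{b-D}.$$

In zone 0, each coordinate of $z$ changes by at most $E$. The same holds in Case 1: the coordinates of $x$ and $y$ change by at most the integer $\lfloor E\rfloor$, and so does the floor of a fixed convex combination of them. In Case 2, the right-hand sides of the connector system change by at most $(1+N\Delta)E$.

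So in all cases each coordinate of $z$ changes by at most $\Gamma_2(1+N\Delta)E$. The zone has at most $(D+1)N$ coordinates, each with capacity below $\Lambda^{b+D+1}$. Summing over the affected zones,
$$\|z'-z\|\le O(r)\cdot(D+1)N\,\Gamma_2(1+N\Delta)\,\Gamma_{2D+1}\,\Lambda^{2D+1}\,\delta^{-1}\,p.$$
The factor multiplying $p$ is $2^{O(Dr\log(D/\delta))}=2^{2^{O(\delta^{-1}\log^2\delta^{-1})}}$. ∎

## 6. Proof of Proposition 3

In the starting schedule, declare a job packed if it is large for its machine. The other jobs are small for their machines, and machine $i$ carries weight at most $(1+\delta)c_i$. So (I) holds. By Lemma 5(a), the packing realizes a plan $x^0$ that satisfies all links. Start the procedure of Lemma 6 from $x^0$.

On an event of size $p$, reject if (2) fails for the new job set or if Lemma 6 reports infeasibility. By (2) and Lemma 5(a), the optimum then exceeds $T$.

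Otherwise let $z'$ be the new plan, and do the following.

1. Remove the departing job, or add the arriving job as an unassigned loose job.
2. Change the configurations of machines so that their counts become $z'$. This touches machines of total capacity at most $\|z'-z\|\le\beta_0p$. Make all jobs on touched machines loose and unassigned.
3. While some empty slot has the size of some loose job, pack that job into the slot, and unassign all loose jobs on the slot's machine.
4. Apply Lemma 4.

After step 3 the packing realizes $z'$, so it is balanced by Lemma 5(b). A machine that has gained a job carries only packed jobs, and every other machine has only lost jobs. So (I) holds and step 4 applies. Afterwards, (I) bounds the load of each machine $i$ by $(1+9\delta)c_i$.

**Migration.** Before the event, each size had either no empty slot or no loose job. So for each size, all its empty slots or all its loose jobs were created in steps 1 and 2. These steps create empty slots of total size at most $(\beta_0+1)p$. They also create loose jobs of total size at most $(\beta_0+1)p$. Hence step 3 packs total size at most $2(\beta_0+1)p$.

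A machine with a slot of size $q$ has capacity below $\Lambda^2q$. Before the event, every load was at most twice the capacity. So the unassigned size before step 4 is
$$U\le p+2\beta_0p+4\Lambda^2(\beta_0+1)p.$$
By Lemma 4, the total migration is $O(\delta^{-4}\Lambda^2\beta_0p)$, as claimed.

**Running time.** Only $O(m)$ windows and connector systems have any variables. The number of variables in each is bounded by a function of $\delta$. Lenstra's algorithm [11] solves integer programs in $\nu$ variables in time $f(\nu)$ times a polynomial in their encoding length. We use it to test feasibility, and to find a solution satisfying (5) by adding (5) as bounds on the variables. Condition (2) needs checking only at the levels of current jobs. Lemma 4 uses at most one round per job. ∎

This completes the proof of Theorem 1.

## 7. The lower bound

The notation of this section is independent of Sections 2–6.

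We build a chain of machine types along which one surplus job is forced to propagate, as along an augmenting path in bipartite matching. The surplus doubles at every second step. Doubling of this kind is familiar from lower bounds on integer programming sensitivity [3].

Here the surplus grows by a factor $2^n$ while the sizes shrink only by a factor 4. The slack on the faster machines therefore absorbs only an exponentially small fraction of it at each scale. So the surplus survives through exponentially many scales.

### 7.1 The instance

Put
$$R=2^n,\qquad L=\lfloor R/(2^{18}n^3)\rfloor,\qquad v_k=4^{-k}.$$
Since $n\ge42$, we have $R\ge2^{18}n^3$ and $L\ge1$.

**Classes.** The *classes* are the pairs $(k,t)$ with $0\le k<L$ and $1\le t\le2n$, together with a last class $(L,1)$. Order them lexicographically, and write $h^+$ for the successor of $h$.

Class $h=(k,t)$ has *level* $k$, *rank* $6n+t$, and multiplicity $\mu_h=2^{\lfloor t/2\rfloor}R^k$. Its jobs are either *light*, of size $a_h$, or *heavy*, of size $a_h+e_h$, where
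$$a_h=8(6n+t)v_k,\qquad e_h=\begin{cases}2v_k&t\text{ odd},\\ v_k&t\text{ even}.\end{cases}$$

**Machines.** For each class $h=(k,t)$ other than the last, put $f_h=\mu_{h^+}/\mu_h$. This is 2 for odd $t$ and 1 for even $t$. There are $\mu_h$ machines of *type* $h$ and *level* $k$, each with speed
$$a_h+f_ha_{h^+}+g_h,\qquad g_h=\begin{cases}2v_k&t<2n,\\ v_k&t=2n.\end{cases}$$
We say that such a machine *demands* one job of class $h$ and $f_h$ jobs of class $h^+$. It is a *bridge* if $t=2n$. Checking the three cases ($t$ odd, $t<2n$ even, and $t=2n$) gives
$$\max(e_h,f_he_{h^+})\le g_h,\qquad e_h+e_{h^+}\ge g_h+v_k/2. \tag{6}$$

There is one more machine of level 0, the *root*. It demands one job of class $(0,1)$ and has speed $(48n+10)/(1+2\varepsilon)$. Including the root, level $k$ has at most $3R^{k+1}$ machines.

**Jobs.** The first batch contains $\mu_h$ light and $\mu_h$ heavy jobs of every class $h$ except the last. The second batch contains $\mu_{(L,1)}$ heavy jobs of the last class. In the full instance, the number of jobs of each class equals the total demand for that class.

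Let $j^*$ be the unique heavy job of class $(0,1)$. Its size is $48n+10$, which is exactly $4^L$ times the size of a job in the second batch.

**Lemma 7.** In every schedule of both batches with makespan at most $1+4\varepsilon$, the job $j^*$ is on the root.

*Proof of Theorem 2 from Lemma 7.* After the first batch, the optimum is at most 1. To see this, put the light job of class $(0,1)$ on the root. It fits because $\varepsilon(48n+8)\le1$. Give each machine of type $h$ one heavy job of class $h$ and, unless $h^+$ is the last class, $f_h$ light jobs of class $h^+$. These fit by (6).

The job $j^*$ takes time $1+2\varepsilon$ on the root. So a $(1+\varepsilon)$-competitive algorithm has $j^*$ elsewhere after the first batch.

After the second batch, the optimum is at most $1+2\varepsilon$. To see this, put $j^*$ on the root. Give each machine of type $h$ one light job of class $h$ and $f_h$ heavy jobs of class $h^+$. Again these fit by (6).

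The algorithm's makespan is now at most $(1+\varepsilon)(1+2\varepsilon)\le1+4\varepsilon$. By Lemma 7, it moved $j^*$ on the arrival of some job of the second batch. Its migration factor is therefore at least $4^L$. ∎

### 7.2 Proof of Lemma 7

Fix a schedule with makespan at most $1+4\varepsilon$. A machine of level $k$ has speed at most $(192n-6)v_k$. Since $\varepsilon n\le1/3072$,
$$\text{the load of a level-}k\text{ machine is less than its speed plus }v_k/4. \tag{7}$$
In particular, this load is less than $192nv_k$.

A job of level $k$ has size greater than $48nv_k$. So a machine of level $l$ holds fewer than $4^{k-l+1}$ jobs of level $k$. In particular it holds none if $l>k$.

A *$k$-machine* is a machine that demands a job of level $k$. Thus it is a machine of level $k$ or a bridge of level $k-1$. We make the following definitions by induction on $k$.

- A job of level $k$ is *stray* if it lies on a machine of level at most $k-2$, or on a machine of level $k-1$ that is not $(k-1)$-good.
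- A $k$-machine is *$k$-good* if the classes of its non-stray level-$k$ jobs are exactly the level-$k$ classes it demands, counted with multiplicity.

Let $E_k$ be the number of stray jobs of level $k$. Let $B_k$ be the number of $k$-machines that are not $k$-good. Note that $E_0=0$.

**Step 1. Every non-stray job of level $k$ lies on a $k$-machine. On each $k$-machine, the total rank of these jobs is at most the total rank $\rho$ of its level-$k$ demand.**

Such a job lies on one of four kinds of machine. We apply (7) to each.

- *A machine of level $k$ that is not a bridge.* Its load is less than $(8\rho+3)v_k$, so the total rank is at most $\rho$.
- *A bridge of level $k$.* Its load is less than $(76n+4)v_k$, so it holds at most one job of level $k$. It demands rank $8n$, which is the largest rank.
- *A $(k-1)$-good machine of level $k-1$ that is not a bridge.* Besides its demanded jobs, it carries less than $3v_{k-1}=12v_k$. So it holds no job of level $k$.
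- *A $(k-1)$-good bridge of level $k-1$.* Besides its job of level $k-1$, it carries less than $(8\rho+5)v_k$. So the total rank is at most $\rho$.

**Step 2. $B_k\le104n^3E_k$.**

Give a job of class $(k,t)$ the integer *value*
$$13n^2(6n+t)-t^2\in(0,104n^3].$$
Consider a $k$-machine that is not $k$-good. We claim that the value of its non-stray level-$k$ jobs is at least 1 below the value of its level-$k$ demand.

The demand consists of at most three jobs, so its value is at least $13n^2\rho-12n^2$. If the jobs have total rank at most $\rho-1$, their value is at most $13n^2\rho-13n^2$, and the claim follows.

Otherwise, by Step 1, their total rank is exactly $\rho$. The total rank of $j$ jobs lies in $[j(6n+1),8nj]$, and $8nj<(j+1)(6n+1)$ for $j\le3$. So the number of jobs equals the number demanded, and the sums of the indices $t$ agree as well.

The demanded indices differ by at most 1. Among integer multisets with a given cardinality and sum, such a multiset is the unique minimizer of $\sum t^2$. The claim follows.

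The total value of all level-$k$ jobs equals the total value of all level-$k$ demands. Summing the claim over the $k$-machines shows that the stray jobs have total value at least $B_k$. This proves Step 2.

**Step 3. Almost all jobs are placed as demanded.**

For $k\ge1$, count the machines that can hold stray jobs of level $k$. This gives
$$E_k\le16B_{k-1}+\sum_{l=0}^{k-2}3R^{l+1}4^{k-l+1}\le16\cdot104n^3E_{k-1}+384R^{k-1}.$$
Since $E_0=0$ and $R\ge400\cdot104n^3$, induction gives $E_k\le400R^{k-1}$.

Call a job of level $k$ *regular* if it is non-stray and lies on a $k$-good machine. Let $Z_k$ be the number of level-$k$ jobs that are not regular. By Step 1, a $k$-machine holds at most three non-stray jobs of level $k$. Hence $Z_0=0$, and for $k\ge1$,
$$Z_k\le E_k+3B_k\le2^{17}n^3R^{k-1}. \tag{8}$$

**Step 4. The surplus reaches the last class.**

A regular job lies on a machine that demands its class. Let $\alpha_h\mu_h$ be the number of regular heavy jobs of class $h$ on machines of type $h$. Each machine of type $h$ holds at most one such job. For the last class $\alpha_{(L,1)}=0$, because there are no machines of that type.

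Suppose that $j^*$ is not on the root. It is regular, because $Z_0=0$. So it lies on the machine of type $(0,1)$, and $\alpha_{(0,1)}=1$.

A machine of type $h$ cannot hold regular heavy jobs of both classes $h$ and $h^+$. If it did, it would hold its whole demand, including these two heavy jobs. By (6), this contradicts (7).

Therefore the machines of type $h$ hold at most
$$f_h(1-\alpha_h)\mu_h=(1-\alpha_h)\mu_{h^+}$$
regular heavy jobs of class $h^+$. All other regular heavy jobs of class $h^+$ lie on machines of type $h^+$. If $z_{h^+}$ jobs of class $h^+$ are not regular, it follows that
$$\alpha_{h^+}\ge\alpha_h-z_{h^+}/\mu_{h^+}.$$

Every class of level $k$ has multiplicity at least $R^k$. Summing along the chain and using (8),
$$0=\alpha_{(L,1)}\ge1-\sum_{k=1}^{L}\frac{Z_k}{R^k}\ge1-\frac{2^{17}n^3L}{R}\ge\frac12.$$
This contradiction proves Lemma 7, and with it Theorem 2. ∎

## 8. What remains open

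Theorems 1 and 2 differ by a factor $O(\log^2\varepsilon^{-1})$ in the top exponent.

Theorem 2 concerns non-amortized migration. With amortization, as in [4, 10], Theorem 1 still applies, but a much smaller factor may be possible.

With departures, our guarantee is relative to the largest optimum so far. We do not obtain a guarantee relative to the current optimum, which is the benchmark used in [4].
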